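\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmM}{Main Theorem}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}

\title[Closure of singular Finsler foliations]{Closure of singular foliations: Molino's conjecture for Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

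\begin{document}

\begin{abstract}
We prove that the leaf closures of a singular Finsler foliation of a complete Finsler manifold form a singular Finsler foliation. The reason is that every such foliation is Riemannian outside a locally finite family of closed leaves. We also show that it is always homeomorphic to a singular Riemannian foliation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular Finsler foliation} of a Finsler manifold $(M,F)$ is a decomposition $\fol$ of $M$ into connected submanifolds, the \emph{leaves}, with two properties. The tangent spaces of the leaves are generated by smooth vector fields, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. The notion is due to Alexandrino, Alves and Javaloyes \cite{AAJ}. For Riemannian $F$ it is Molino's notion of singular Riemannian foliation \cite{Molino}.

The orbits of a connected group of Finsler isometries form such a foliation, and so do the fibers of a Finsler submersion. Inhomogeneous examples come from Zermelo navigation \cite{AAJ} and from Minkowski norms built out of isoparametric foliations \cite{Xu}.

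Leaves need not be closed. Molino conjectured that the leaf closures of a singular Riemannian foliation of a complete manifold again form a singular Riemannian foliation, and Alexandrino and Radeschi proved this in \cite{AR}. Their proof linearizes the foliation along a leaf closure by means of the normal exponential map. For a Finsler metric this map is in general not smooth at the zero section, so the argument does not carry over.

A related question was raised in \cite{AAJ}: is every singular Finsler foliation a singular Riemannian foliation for some Riemannian metric? Positive answers were known for regular foliations \cite{MM,JW,PP} and for Randers metrics \cite{AAJ}. The case of codimension one is discussed in \cite{AAD}. These results do not cover singular foliations of a general Finsler metric.

Our first result extends the theorem of \cite{AR} to all Finsler metrics, reversible or not. \emph{Complete} always means forward and backward complete.

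\begin{thmA}[Molino's conjecture for Finsler metrics]
Let $\fol$ be a singular Finsler foliation of a complete Finsler manifold $(M,F)$. Then the closures of the leaves form a singular Finsler foliation $\ol{\fol}$ of $(M,F)$.
\end{thmA}

Call a leaf \emph{isolated} if, near one of its points, all plaques other than the plaque through that point have larger dimension. We deduce Theorem A from \cite{AR} and the following answer to the question of \cite{AAJ}.

\begin{thmM}
Let $\fol$ be a singular Finsler foliation of a complete Finsler manifold $M$, and let $M'$ be the union of the leaves that are not isolated. Then:
\begin{enumerate}
\item The isolated leaves are closed submanifolds and form a locally finite family. In particular $M'$ is open.
\item There is a complete Riemannian metric on $M'$ for which $\fol|_{M'}$ is a singular Riemannian foliation.
\item There are a singular Riemannian foliation $(N,\mathcal G)$ and a homeomorphism $N\to M$ which maps leaves onto leaves and is a diffeomorphism over $M'$.
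\end{enumerate}
\end{thmM}

The metric in (2) is built as follows. Near a leaf that is not isolated, the distance to a neighbouring plaque of the same dimension is a smooth basic function without critical points. The Riemannian metric osculating $F$ along its gradient makes $\fol$ Riemannian. Averaging over all such plaques gives a transverse metric that is invariant under holonomy.

At an isolated leaf there is no such function. Part (3) rests instead on a rigidity theorem, which we prove using the affine normal flow.

\begin{thmB}
Let $\fol$ be a singular Finsler foliation of a Minkowski space $(V,F)$ with $\{0\}$ as a leaf. If all leaves have codimension at least two, then $\fol$ is a singular Riemannian foliation for an inner product on $V$ that is invariant under the linear isometries of $F$.
\end{thmB}

The next two examples show the limits of these statements.

\begin{example}\label{E:spheres}
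Let $F$ be a reversible Minkowski norm that is not Euclidean. The origin and the level sets of $F$ form a singular Finsler foliation, whose orthogonal geodesics are the lines through the origin. If it were Riemannian for a smooth metric, its small leaves would be distance spheres of that metric. After rescaling, the unit sphere of $F$ would then be an ellipsoid. So the question of \cite{AAJ} has a negative answer as it stands. Isolated leaves cannot be included in (2), the map in (3) cannot always be a diffeomorphism, and Theorem B fails in codimension one.
\end{example}

\begin{example}\label{E:transnormal}
Take a reversible Finsler metric on $S^1\times\RR^2$, with Hamiltonian $H$, whose norm on the conormal planes of $L=S^1\times\{0\}$ is Euclidean at some points of $L$ but not at all of them. Let $\rho=d(L,\cdot)$, and let $M=\{\rho<\epsilon\}$ be a small tube. Choose a Riemannian Hamiltonian $Q$ on $M\setminus L$ with $Q(d\rho)=(\epsilon-\rho)^2$. Replace $H$ by $\chi(\rho)H+(1-\chi(\rho))Q$, where the cutoff $\chi$ is $1$ near $0$ and $0$ near $\epsilon$. The new metric is complete, and the norm of $\pm d\rho$ is a function of $\rho$. Hence a geodesic orthogonal to one level set of $\rho$ is orthogonal to all of them.

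This partition is not a singular foliation, since otherwise the conormal planes of $L$ would be isometric by Lemma \ref{L:adapted}. So for Finsler metrics, the existence of the vector fields asserted in Theorem A is not a consequence of the condition on geodesics.
\end{example}

We do not know whether the map in (3) can be chosen to be a diffeomorphism when all leaves have codimension at least two. We obtain only a local $C^1$ statement (Remark \ref{R:C1}). Nor do we settle two Riemannian problems beyond \cite{AR}: whether an analogue of Example \ref{E:transnormal} exists (see \cite{LW}), and the strong Molino conjecture \cite[Conj.~9.9]{AC}.

Section \ref{S:prelim} contains the preliminaries, and Section \ref{S:Molino} derives Theorem A from the Main Theorem. In Section \ref{S:setup} we construct the local metrics and prove (1). In Section \ref{S:metric} we average them and prove (2). Theorem B is proved in Section \ref{S:Minkowski}, and (3) in Section \ref{S:isolated}.

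\section{Preliminaries}\label{S:prelim}

The manifold $M$ is smooth and connected. Finsler metrics are smooth and strongly convex off the zero section, and $d(x,y)$ is the distance \emph{from $x$ to $y$}. We write $F^*$ for the dual norm, $H=\frac12(F^*)^2$, and $Z_K$ for the Hamiltonian vector field of a function $K$ on $T^*M$. The flow $G_t$ of $Z_H$ on $T^*M\setminus 0$ projects under $\pi:T^*M\to M$ to the geodesics. We put $\Exp=\pi\circ G_1$, extended to the zero section by $\pi$. A geodesic is orthogonal to a submanifold $P$ when its covector lies in the conormal bundle $N^*P$. For tubular neighbourhoods of submanifolds in Finsler manifolds we refer to \cite{AJ}.

\subsection{The conormal cone}
A \emph{singular foliation} $\fol$ is a partition into connected immersed submanifolds such that each vector tangent to a leaf extends to a smooth \emph{vertical} field, that is, a field tangent to all leaves. The leaves are the orbits of the group $\DD$ generated by the flows of compactly supported vertical fields \cite{Stefan}. We write $L_x$ for the leaf through $x$. A \emph{plaque} is a small connected open subset of a leaf. The \emph{conormal cone} of $\fol$ is
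\[
\HH=\bigcup_{L\in\fol}N^*L\subset T^*M .
\]
Its fibers $\HH_x$ are vector spaces. It is closed, being the common zero set of the functions $\mu_X(\xi)=\xi(X)$ with $X$ vertical. The flow of $Z_{\mu_X}$ is the cotangent lift of the flow of $X$. We denote by $\hat\varphi$ the cotangent lift of a diffeomorphism $\varphi$. A smooth function $f$ on an open set is \emph{basic} if $df$ takes values in $\HH$.

\begin{lemma}\label{L:char}
Let $\kappa$ be a smooth function on an open subset of $T^*M$, vanishing on $\HH$. Then an integral curve of $Z_\kappa$ that meets $\HH$ lies in a single $N^*L$.
\end{lemma}
\begin{proof}
For each plaque $P$, the function $\kappa$ vanishes on the Lagrangian submanifold $N^*P$, so $Z_\kappa$ is tangent to $N^*P$. Hence the set of times at which the curve lies in $\HH$ is open as well as closed, and the leaf below the curve is locally constant.
\end{proof}

\subsection{Adapted Hamiltonians}
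A smooth function $K$ on an open subset of $T^*M$ is \emph{adapted} if every integral curve of $Z_K$ that meets $\HH$ stays in $\HH$. Thus $\fol$ is a singular Finsler foliation exactly when $H$ is adapted. Singular Riemannian foliations correspond to adapted Hamiltonians that are positive definite quadratic forms on the fibers. For a related Hamiltonian approach see \cite{NS}.

\begin{lemma}\label{L:adapted}
\begin{enumerate}
\item Being adapted is a local property. The adapted functions on an open set form an algebra, closed under locally uniform $C^1$ limits. It contains the basic functions and the functions vanishing on $\HH$.
\item If $K$ is adapted and $\kappa$ vanishes on $\HH$, then $Z_\kappa K=0$ on $\HH$. In particular, for a singular Finsler foliation, $H\circ\hat\varphi=H$ on $\HH$ for all $\varphi\in\DD$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We use Bony's theorem \cite[Thm.~2.1]{Bony}. It says that the integral curves of a smooth field $Z$ which meet a closed set $C$ stay in $C$ if and only if $Zu(x)=0$ whenever $u$ is smooth and $u|_C$ has a local maximum at $x\in C$. This condition is pointwise and linear in $Z$, which gives the first two assertions. The flow of a basic function $f$ is $\xi\mapsto\xi-t\,df$, and it preserves $\HH$. Functions vanishing on $\HH$ are adapted by Lemma \ref{L:char}.

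2) We have $Z_\kappa K=-Z_K\kappa$, and $\kappa$ vanishes along the integral curves of $Z_K$ in $\HH$.
\end{proof}

In particular, \emph{a function that agrees on $\HH$ with an adapted function is adapted}.

\subsection{Equifocality}
Here $\fol$ is a singular Finsler foliation of a complete manifold. The next lemma is a form of equifocality. Compare \cite{AT} for Riemannian metrics and \cite{AAJ,AAJ2} for special Finsler foliations.

\begin{lemma}\label{L:equi}
Let $\varphi_s$ be the flow of a compactly supported vertical field $X$, and let $0\ne\xi\in\HH$ and $t\in\RR$. Then the curve $s\mapsto \pi G_t(\hat\varphi_s\xi)$ runs in one leaf. Hence $G_t\xi$ and $G_t\hat\varphi\xi$ lie over the same leaf for all $\varphi\in\DD$.
\end{lemma}
\begin{proof}
The curve $s\mapsto G_t(\hat\varphi_s\xi)$ is an integral curve of the Hamiltonian $\mu_X\circ G_{-t}$, which vanishes on $\HH\setminus 0$. Apply Lemma \ref{L:char}.
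\end{proof}

\begin{corollary}\label{C:dist}
If $C$ is a closed union of leaves, then $d(\cdot,C)$ and $d(C,\cdot)$ are constant on leaf closures. Moreover $d(x,L_y)=d(L_x,L_y)=d(L_x,y)$ for all $x,y$, and the leaf closures form a partition of $M$.
\end{corollary}
\begin{proof}
A shortest geodesic from $y\notin C$ to $C$ ends orthogonally on a leaf. So its initial covector $\xi$ lies in $\HH_y$. For $\varphi\in\DD$, the geodesic of $\hat\varphi\xi$ has the same length and also ends in $C$. Hence $d(\varphi(y),C)\le d(y,C)$, and equality follows by symmetry. The function $d(C,\cdot)$ is treated in the same way.

Leaf closures are $\DD$-invariant, so we may take $C=\ol{L_y}$ and $C=\ol{L_x}$. This gives the equalities. They show that $x\in\ol{L_y}$ if and only if $y\in\ol{L_x}$.
\end{proof}

An open leaf is therefore all of $M$. We exclude this trivial case, so that $\HH_x\neq0$ for all $x$.

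\subsection{Homothetic transformations}
For $0\neq\xi\in\HH$, let $C_\xi$ be the space of all vectors $Z_\kappa(\xi)$, where $\kappa$ is defined near $\xi$ and vanishes on $\HH$. It is tangent to the conormal bundle of the leaf below $\xi$, and it does not depend on any metric. The family $C_\xi$ is invariant under the rescalings $\xi\mapsto\lambda\xi$, $\lambda>0$. The next lemma is thus a version of the homothetic transformation lemma of \cite{Molino,AAJ}. It does not need completeness.

\begin{lemma}\label{L:hom}
For a singular Finsler foliation, $d\Exp_\xi(C_\xi)$ is the tangent space of the leaf at $\Exp\xi$, whenever $\Exp\xi$ is defined.
\end{lemma}
\begin{proof}
The map $G_1$ is symplectic and preserves $\HH$, so it sends $C_\xi$ onto $C_{G_1\xi}$. The latter projects into the tangent space of the leaf by Lemma \ref{L:char}. It projects onto it, as one sees by taking $\kappa=\mu_X$.
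\end{proof}

\section{Molino's conjecture, assuming the Main Theorem}\label{S:Molino}

We use the theorem of Alexandrino and Radeschi \cite{AR}: \emph{the leaf closures of a singular Riemannian foliation of a complete Riemannian manifold are closed submanifolds, and they form a singular Riemannian foliation}.

\begin{proof}[Proof of Theorem A]
By Corollary \ref{C:dist} the closures form a partition $\ol\fol$. Isolated leaves are closed, so the closure of any other leaf lies in $M'$. Apply \cite{AR} to each component of $M'$, with the metric of the Main Theorem. It follows that the closures in $M'$ are submanifolds, spanned by smooth fields on $M'$ tangent to $\ol\fol$. After multiplication by bump functions these fields extend to $M$. The isolated leaves are spanned by vertical fields of $\fol$, which are also tangent to $\ol\fol$. Hence $\ol\fol$ is a singular foliation.

Let $\ol\HH$ be its conormal cone, and let $0\ne\xi\in N^*\ol L$. For small $t>0$, the covector $G_t\xi$ is a multiple of the differential of $d(\ol L,\cdot)$, and $G_{-t}\xi$ is a multiple of the differential of $d(\cdot,\ol L)$. These functions are smooth near the points in question, and constant on leaf closures by Corollary \ref{C:dist}. So $G_{\pm t}\xi\in\ol\HH$. Since $\ol\HH$ is closed, it is invariant under the geodesic flow.
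\end{proof}

\section{The setup}\label{S:setup}

Fix $p\in M$ and let $k=\dim L_p$. By \cite{Stefan} there is a chart $U=D\times S$ centered at $p$, with $D\subset\RR^k$ and $S\subset\RR^q$ balls, in which $\fol$ is the product of $D$ with a singular foliation $\fol_S$ of $S$. Let $S_0\ni 0$ be the set of point leaves of $\fol_S$. Then $L_p$ is isolated exactly when $0$ is an isolated point of $S_0$. This does not depend on the choice of $p$ in its leaf, because $\DD$ is transitive on leaves.

Put $P_z=D\times\{z\}$, $\rho_z=d(\cdot,P_z)$ and $f_z=-\frac12\rho_z^2$. There are $\epsilon>0$ and a neighbourhood $U_0$ of $p$ with the following properties:
\begin{itemize}
\item Geodesics of length $<\epsilon$ starting in $U_0$ stay in a compact subset of $U$.
\item If such a geodesic ends orthogonally on $P_z$, then it is the only shortest curve from its initial point $y$ to $P_z$.
\item On the set where $y\in U_0$ and $0<\rho_z(y)<\epsilon$, the function $\rho_z(y)$ is smooth in $(y,z)$. The shortest geodesic, parametrized on $[0,1]$, has initial covector $df_z(y)$.
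\end{itemize}
This is the tubular neighbourhood theorem with $z$ as a parameter. It follows from the inverse function theorem, applied to the normal exponential maps in polar coordinates. For $z\in S_0$ the set $P_z$ is a plaque, and therefore $f_z$ is basic where $0<\rho_z<\epsilon$.

For a function $f$ without critical points, define
\[
Q_f(\eta)=\frac12\,\frac{d^2}{ds^2}\Big|_{s=0}H(df+s\eta).
\]
This is the Hamiltonian of the Riemannian metric that osculates $F$ along the gradient $\nabla f$, a standard tool in Finsler geometry \cite{Shen}.

\begin{proposition}\label{P:osc}
If $f$ is basic and has no critical points, then $Q_f$ and $\mu_{\nabla f}$ are adapted.
\end{proposition}
\begin{proof}
For $s\ne0$, the map $\eta\mapsto df+s\eta$ multiplies the symplectic form by $s$. It preserves $\HH$, since the fibers of $\HH$ are vector spaces containing $df$. Hence $H_s(\eta)=H(df+s\eta)$ is adapted where $df+s\eta\neq0$. As $s\to0$,
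\[
\frac{H_{2s}-H_s}{s}\longrightarrow\mu_{\nabla f},\qquad
\frac{H_{s}-2H_{2s}+H_{3s}}{2s^2}\longrightarrow Q_f
\]
smoothly on compact sets. Apply Lemma \ref{L:adapted}.
\end{proof}

\begin{lemma}\label{L:iso}
The leaf $L_p$ is not isolated if and only if there is a basic function $f$ near $p$ with $df_p\ne0$.
\end{lemma}
\begin{proof}
If $L_p$ is not isolated, take $f=f_z$ with $z\in S_0\setminus\{0\}$ close to $0$. Conversely, let $f$ be given. By Proposition \ref{P:osc} the flow of $\nabla f$ preserves $\HH$, hence the dimension of the leaves. It increases $f$, so it moves $p$ off its plaque.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
Apply Lemma \ref{L:iso} with the function $f_0$. It shows that points near $p$ and outside $P_0$ do not lie on isolated leaves. So every point has a neighbourhood that meets the isolated leaves at most in the plaque through that point. This is (1).
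\end{proof}

\section{A new metric}\label{S:metric}

Let $p\in M'$, and take the chart inside $M'$. By Lemma \ref{L:iso} and Proposition \ref{P:osc}, the foliation is Riemannian near each point of $M'$. For a singular Riemannian foliation, the components of the union of the leaves of a given dimension are submanifolds; this is a local fact \cite[Ch.~6]{Molino}. Let $\Sigma$ be the component through $p$. After shrinking the chart, $\Sigma\cap U=D\times S_0$, and $S_0$ is a submanifold of dimension $e\ge1$.

On $\Sigma$ the foliation is regular. Its normal bundle $T\Sigma/T\fol\subset TM/T\fol$ carries the restriction of the norm dual to $F^*|_\HH$, which is $\DD$-invariant. Let $m$ be the density giving the unit balls of this norm volume one. In a foliated chart of $\Sigma$ it comes from a positive continuous density on the local quotient. Consequently:
\begin{equation}\label{E:hol}
\begin{gathered}
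\text{if $c_s$ is a smooth family of maps from an $e$-manifold to $\Sigma$}\\
\text{whose tracks run in leaves, then $c_s^*m$ is independent of $s$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{P:bump}
For each $p\in M'$ there is a smooth adapted function $Q^p$ on $T^*M$, which is a nonnegative quadratic form on each fiber and is positive definite at $p$. Moreover, if $\lambda$ is a positive continuous function on $M'$ that is constant on leaves, then $Q^p\le C\lambda H$ on $\HH|_{M'}$ for some constant $C$.
\end{proposition}
\begin{proof}
Choose $r<\epsilon$ with $\{d(\cdot,p)\le3r\}\subset U_0$, and put $W_j=\{d(\cdot,L_p)<jr\}$. By Corollary \ref{C:dist}, $W_j$ is an open union of leaves, each of which meets $\{d(\cdot,p)<jr\}$. Let $S_1=\{z\in S_0\mid P_z\subset W_1\}$. Choose a smooth function $\chi\ge0$, compactly supported in $(0,r)$, with $\chi(\rho_z(p))>0$ for some $z\in S_1$. This is possible because $e\ge1$. For $y\in U_0$ and $\eta\in T_y^*M$ define
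\[
Q(\eta)=\int_{S_1}\chi(\rho_z(y))\,Q_{f_z}(\eta)\,dm(z).
\]
This function is smooth, and it is adapted by Proposition \ref{P:osc} and Lemma \ref{L:adapted}. On each fiber it is either zero or positive definite, and it is positive definite at $p$. By the triangle inequality it vanishes outside $W_2$.

We claim that
\begin{equation}\label{E:inv}
Q(\hat\varphi\eta)=Q(\eta)\qquad\text{if }\varphi\in\DD,\quad y,\varphi(y)\in U_0,\quad\eta\in\HH_y .
\end{equation}
Consider the set
\[
\Lambda_y=\{\zeta\in\HH_y\mid 0<F^*(\zeta)<r,\ \Exp\zeta\in\Sigma\cap W_1\}.
\]
By Section \ref{S:setup}, the map $z\mapsto df_z(y)$ is a bijection from $\{z\in S_1\mid 0<\rho_z(y)<r\}$ onto $\Lambda_y$. Its inverse is $\Exp$ followed by the projection to $S$. Thus $\Lambda_y$ is an $e$-manifold, and
\[
Q(\eta)=\frac12\int_{\Lambda_y}\chi(F^*(\zeta))\,\frac{d^2}{ds^2}\Big|_{s=0}H(\zeta+s\eta)\;\Exp^*m .
\]
By Lemmas \ref{L:adapted} and \ref{L:equi}, $\hat\varphi$ maps $\Lambda_y$ onto $\Lambda_{\varphi(y)}$. Write $\varphi$ as a product of flows. Lemma \ref{L:equi} then joins $\Exp$ to $\Exp\circ\hat\varphi$, as maps $\Lambda_y\to\Sigma$, by a homotopy along leaves. By \eqref{E:hol}, $\hat\varphi$ preserves the measure $\Exp^*m$. It also preserves the integrand, since it is linear on $\HH_y$ and preserves $H$ there. This proves \eqref{E:inv}.

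The sets $\varphi(U_0)$, $\varphi\in\DD$, together with $M\setminus\ol{W_2}$, cover $M$. Over them consider the adapted functions $Q\circ\hat\varphi^{-1}$ and $0$. By \eqref{E:inv} these agree on $\HH$ wherever two of them are defined. Gluing them with a partition of unity therefore gives an adapted function $Q^p$. At $p$, each of the functions glued is nonzero on $\HH_p$, hence positive definite.

Finally, $Q^p/(\lambda H)$ is $\DD$-invariant on $\HH\setminus0$ and vanishes outside $W_2$. It is bounded over the compact set $\{d(\cdot,p)\le2r\}$, which meets every leaf in $W_2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
Let $\delta=\min\{1,d(\cdot,M\setminus M')\}$, with $\delta=1$ if $M'=M$. This function is constant on leaves. Fix $p_0\in M$. The function $w_0=d(p_0,\cdot)+1/\delta$ on $M'$ has compact sublevel sets. It is locally Lipschitz, with $F^*(dw_0)\le1+\delta^{-2}$ almost everywhere. Mollifying in charts and using a partition of unity, we obtain a smooth function $w$ with $|w-w_0|\le1$ and $F^*(dw)\le3\delta^{-2}$.

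Choose points $p_j$ such that the open sets where the $Q^{p_j}$ are positive definite cover $M'$. If the constants $c_j>0$ decrease fast enough, then $Q=\sum c_jQ^{p_j}$ converges smoothly on compact sets and satisfies $Q\le\frac19\delta^4H$ on $\HH|_{M'}$. The function $Q$ is adapted and positive definite over $M'$. So it defines a Riemannian metric for which $\fol|_{M'}$ is a singular Riemannian foliation. Moreover, $Q(dw_y)<1$ whenever $dw_y\in\HH_y$.

To make the metric complete we change $Q$ off $\HH$. Fix $y\in M'$. There is a positive definite form $Q'$ on $T_y^*M$ that agrees with $Q$ on $\HH_y$ and has $Q'(dw_y)<1$. Indeed, if $dw_y\in\HH_y$ take $Q'=Q$. Otherwise declare $dw_y$ to be short and orthogonal to $\HH_y$.

Since $Q'-Q$ vanishes on $\HH_y$, it is the value at $y$ of a finite sum $\sum\mu_{X_i}\mu_{Y_i}$, with $X_i$ vertical fields and $Y_i$ arbitrary fields. The function $Q_y=Q+\sum\mu_{X_i}\mu_{Y_i}$ agrees with $Q$ on $\HH$. Near $y$ it is positive definite and satisfies $Q_y(dw)<1$. Glue the $Q_y$ with a partition of unity. The result agrees with $Q$ on $\HH$, so it is adapted. For the corresponding metric the proper function $w$ has bounded gradient, so this metric is complete.
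\end{proof}

\section{Foliations of Minkowski spaces}\label{S:Minkowski}

In this section $\fol$ is a singular Finsler foliation of an $n$-dimensional Minkowski space $(V,F)$, with $\{0\}$ as a leaf. We write $T^*V=V\times V^*$ and $\Phi=\frac12F^2$. The Legendre map $\ell=dH:V^*\to V$ has inverse $d\Phi$, and
\[
G_t(x,\xi)=(x+t\,\ell(\xi),\xi).
\]
Since $(\ell(\xi),\xi)=G_1(0,\xi)\in\HH$, the function $\Phi$ is basic on $V\setminus0$. Let $\fol^*=\ell^{-1}(\fol)$ be the corresponding singular foliation of $V^*$. By Lemma \ref{L:hom} it is invariant under positive rescalings, and hence so is $\fol$.

\subsection{Duality}

\begin{lemma}\label{L:dual}
Under the identification $V\times V^*=T^*V^*$, the set $\HH$ is also the conormal cone of $\fol^*$.
\end{lemma}
\begin{proof}
Let $x,\xi\neq0$ and $y=\ell(\xi)$. The tangent space of $\fol^*$ at $\xi$ is $\Hess\Phi_y(T_yL_y)$. So we must show that $(x,\xi)\in\HH$ if and only if $\eta=\Hess\Phi_y(x)$ lies in $\HH_y$.

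Suppose that $(x,\xi)\in\HH$. Rescaling and applying $G_1$ gives $(y+sx,\xi)\in\HH$ for $s\geq0$. Hence $\xi(dX_y(x))=0$ for each vertical field $X$. Differentiating $d\Phi(X)=0$ at $y$ in the direction $x$ now gives $\eta(X_y)=0$.

Conversely, suppose that $\eta\in\HH_y$. Apply $G_{-1}$ to $(y,\xi-s\eta)\in\HH$ and rescale. This gives
\[
\big(s^{-1}(y-\ell(\xi-s\eta)),\ \xi-s\eta\big)\in\HH\qquad\text{for small }s>0 .
\]
As $s\to0$ these points converge to $(x,\xi)$.
\end{proof}

So the sets $\HH^\xi=\{x\mid(x,\xi)\in\HH\}$ are vector spaces, and the basic functions of both foliations are adapted. In particular $\fol^*$ is a singular Finsler foliation of $(V^*,F^*)$, and the roles of $V$ and $V^*$ can be exchanged.

\subsection{Hessians of basic functions}

\begin{lemma}\label{L:eigen}
Let $f$ be basic near $x\ne0$, and let $B=(\Hess\Phi)^{-1}\Hess f$.
\begin{enumerate}
\item If $B_xv=tv$, then $v\in\HH^\xi$, where $\xi=df_x-t\,d\Phi_x$.
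\item The coefficients of the characteristic polynomial of $B$ are basic.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The function $u=f-t\Phi$ is basic, with $du_x=\xi$ and $\Hess u_x(v)=0$. If $Y$ is vertical for $\fol^*$, then $\langle x+sv,\,Y(du_{x+sv})\rangle=0$ by Lemma \ref{L:dual}. The derivative at $s=0$ is $\langle v,Y(\xi)\rangle=0$.

2) Let $X$ be vertical for $\fol$. By (1), $x+sv\in\HH^\xi$ for all $s$, so $\xi(d^2X_x(v,v))=0$. Differentiating $du(X)=0$ twice in the direction $v$ now gives $d^3u_x(X,v,v)=0$.

Write $g=\Hess\Phi$. Since $gB=\Hess f$, the last equation says that $g((\partial_XB)v,v)=0$ at $x$. This holds for each vector of a $g$-orthonormal eigenbasis of $B_x$. Therefore $\partial_X\tr B^j=j\tr(B^{j-1}\partial_XB)=0$ for all $j\geq1$.
\end{proof}

From now on all leaves have codimension at least two. Determinants are taken with respect to a fixed basis of $V$ and its dual basis. The last step of the next proof is modelled on Wilking's theorem that, in positive curvature, any two points are joined by a horizontal curve \cite{Wilking}.

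\begin{proposition}\label{P:MA}
If $f$ is basic on an open subset of $V\setminus0$ or of $V^*\setminus0$, then $\det\Hess f$ is basic.
\end{proposition}
\begin{proof}
Put $a=\log\det\Hess\Phi$ and $a^*=\log\det\Hess H=-a\circ\ell$. By Lemma \ref{L:eigen} it suffices to show that $a$ is basic.

Call a point \emph{regular} if the dimension of the leaves is constant near it. Regular points form an open dense union of leaves. The covectors over regular points are dense in $\HH$. Indeed, let $\xi\in N^*P$ be nonzero and $t>0$ small. Then $\pi\circ G_t$ is a local diffeomorphism on $N^*P$ near $\xi$. So $G_t\xi'$ lies over a regular point for some $\xi'\in N^*P$ arbitrarily close to $\xi$.

We claim that, for every $\kappa$ vanishing on $\HH$,
\begin{equation}\label{E:aa}
Z_\kappa\big(a(x)+a^*(\xi)\big)=0\qquad\text{on }\HH\cap\{x\neq0,\ \xi\ne0\}.
\end{equation}
By continuity we may assume that $x$ is regular. Then $\xi=df_x$ for a basic function $f$. Replacing $f$ by $f+s\Phi$ with $s$ small, and using continuity again, we may assume that $\Hess f_x$ is invertible. Let $f^*$ be the local Legendre transform of $f$. The graphs of $df$ and $df^*$ are the same Lagrangian submanifold of $V\times V^*$, and it lies in $\HH$. Hence $f^*$ is basic for $\fol^*$, and $Z_\kappa$ is tangent to the graph.

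By Lemma \ref{L:char}, the integral curve through $(x,\xi)$ projects into a leaf of $\fol$ and into a leaf of $\fol^*$. By Lemma \ref{L:eigen}, both
\[
\frac{\det\Hess f}{\det\Hess\Phi}\qquad\text{and}\qquad\frac{\det\Hess f^*}{\det\Hess H}
\]
are constant along it. Their product is $e^{-a-a^*}$, which proves \eqref{E:aa}.

The functions $a$ and $a^*$ are homogeneous of degree zero, hence bounded. Define
\[
b(x)=\sup_{L_x}a-a(x),\qquad b^*(\xi)=a^*(\xi)-\inf_{L^*_\xi}a^*,
\]
where $L^*_\xi$ is the leaf of $\fol^*$ through $\xi$. Let $(x,\xi)\in\HH$ with $x,\xi\ne0$, and let $x'\in L_x$. Lifted vertical flows of $\fol$ carry $(x,\xi)$ to a point $(x',\xi')$ with $\xi'\in L^*_\xi$. By \eqref{E:aa},
\[
a(x')-a(x)=a^*(\xi)-a^*(\xi')\le b^*(\xi).
\]
So $b(x)\le b^*(\xi)$. The vertical flows of $\fol^*$ give the opposite inequality. Thus $b$ is constant on $\HH^\xi\setminus0$ for each $\xi\ne0$.

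By Corollary \ref{C:dist}, $b$ is locally Lipschitz on $V\setminus0$. Let $x\neq0$ be a regular point at which $b$ is differentiable. Since $\dim\HH_x\ge2$, there is a basic function $f$ with $df_x$ not proportional to $d\Phi_x$. By Lemma \ref{L:eigen}, each eigenvector $v$ of $B_x$ lies together with $x$ in some $\HH^\xi$ with $\xi\neq0$. Hence $db_x(v)=0$, and so $db_x=0$.

It follows that $b$ is locally constant on the regular set. So $a$ is constant on the regular leaves, and by density it is basic.
\end{proof}

\subsection{Averaging}
Let $I=\{F^*=1\}\subset V^*$, endowed with the restriction of the metric $g^*=\Hess H$. Let $\mathcal B\subset C^\infty(I)$ be the space of functions that are constant on the leaves of $\fol^*$.

\begin{lemma}\label{L:av}
The $L^2$-orthogonal projection $\Av$ onto the closure of $\mathcal B$ maps $C^\infty(I)$ continuously into $\mathcal B$.
\end{lemma}
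\begin{proof}
The metric $g^*$ on $V^*\setminus0$ osculates $F^*$ along the gradient of the basic function $H$. So $\fol^*$ is Riemannian for $g^*$ by Proposition \ref{P:osc}. This metric is the cone metric over $I$, and $\fol^*$ is invariant under rescalings. Hence $\fol^*|_I$ is a singular Riemannian foliation. By \cite{AR} so is its closure $\mathcal K$, whose smooth basic functions form $\mathcal B$.

For $f\in\mathcal B$, extended homogeneously of degree zero, the Laplacian is
\[
\Delta f=\tr\big((g^*)^{-1}\Hess f\big)-\tfrac12(g^*)^{-1}(da^*,df).
\]
The first term is basic by Lemma \ref{L:eigen}. The second is basic by Proposition \ref{P:MA} and Lemma \ref{L:adapted}(2). So $\Delta\mathcal B\subset\mathcal B$.

Near a principal leaf of $\mathcal K$, the function $\Delta f$ is the Laplacian of $f$ on the quotient minus the derivative of $f$ along the mean curvature vector of the leaves. Every germ of a function on the quotient at such a leaf comes from $\mathcal B$. Hence the mean curvature of $\mathcal K$ is basic.

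Lytchak and Radeschi \cite[\S3]{LR} proved the following for a singular Riemannian foliation with compact leaves and basic mean curvature: the projection $\Av$, which is the average over the leaves, takes smooth functions to smooth basic functions. Continuity follows from the closed graph theorem.
\end{proof}

\subsection{The affine normal flow}
Let $s$ be a smooth function on $V^*\setminus0$, positively homogeneous of degree one. Then $\Hess s_\xi(\xi)=0$. So the adjugate of the matrix $\Hess s_\xi$ has the form $\mathcal M(s)\,\xi\otimes\xi$, for a function $\mathcal M(s)$. Since
\[
\frac{d}{d\tau}\Big|_{\tau=0}\det\Hess(s+\tau H)=2H\,\mathcal M(s),
\]
Proposition \ref{P:MA} shows that \emph{$\mathcal M(s)$ is basic whenever $s$ is basic}.

If $s$ is the support function of a smooth body with positive Gauss curvature, then $\mathcal M(s)$ is the reciprocal of that curvature on the Euclidean unit sphere. The affine normal flow of the body is
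\begin{equation}\label{E:flow}
\partial_ts=\mathcal N(s),\qquad\mathcal N(s)=-\mathcal M(s)^{-1/(n+1)}.
\end{equation}
We use the theorem of Andrews \cite{Andrews}: \emph{for such an initial body, \eqref{E:flow} has a unique smooth solution $s_t$, $0\le t<T$, consisting of bodies of the same kind. They shrink to a point and, rescaled about that point to constant volume, converge smoothly to an ellipsoid.}

\begin{proof}[Proof of Theorem B]
Start the flow at $s_0=F^*$, the support function of the unit ball of $F$. Identify homogeneous functions of degree one with their restrictions to $I$. We claim that $s_t\in\mathcal B$ for all $t$.

Otherwise there is a largest $t_0<T$ with $s_t\in\mathcal B$ for $t\le t_0$. Put $\bar s_t=\Av s_t$ and $w_t=s_t-\bar s_t$. By Lemma \ref{L:av}, for $t$ close to $t_0$ the segment from $\bar s_t$ to $s_t$ is $C^\infty$-close to $s_{t_0}$. Integrating the linearization of $\mathcal N$ along this segment gives
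\[
\mathcal N(s_t)-\mathcal N(\bar s_t)=\mathcal L_tw_t .
\]
Here $\mathcal L_t$ is a linear operator of second order on $I$, with positive definite leading coefficients, and its coefficients are uniformly bounded in $C^2$. Now $w_t\perp\mathcal B$ and $\mathcal N(\bar s_t)\in\mathcal B$. Integration by parts therefore gives
\[
\frac12\frac{d}{dt}\|w_t\|_{L^2}^2=\langle w_t,\mathcal N(s_t)\rangle=\langle w_t,\mathcal L_tw_t\rangle\le C\|w_t\|_{L^2}^2 .
\]
As $w_{t_0}=0$, it follows that $w_t=0$ for $t$ slightly larger than $t_0$. This is a contradiction, and the claim is proved.

The operator $\mathcal M$ is unchanged by translations of the body, and a rescaling multiplies it by a constant. For the support function $s$ of an ellipsoid, $\mathcal M(s)^{-2/(n+1)}$ is a positive definite quadratic form. So suitable positive multiples of the basic functions $\mathcal M(s_t)^{-2/(n+1)}$ converge to a positive definite quadratic form $h$ on $V^*$.

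This form is basic for $\fol^*$, hence adapted. Thus $\fol$ is a singular Riemannian foliation for the inner product with Hamiltonian $h$. A linear isometry of $F$ has determinant $\pm1$. By uniqueness it preserves each $s_t$, and therefore it preserves $h$.
\end{proof}

By Lemma \ref{L:dual}, the foliation $\fol^*$ is determined by $\HH$. So it also equals $(dh)^{-1}(\fol)$, and it is a singular Riemannian foliation of the Euclidean space $(V^*,h)$.

\section{Isolated leaves}\label{S:isolated}

We return to the complete manifold $M$. Let $L$ be an isolated leaf, let $p\in L$, and put $E=N^*L$ and $\rho=d(L,\cdot)$.

\begin{lemma}\label{L:tube}
For small $\epsilon$, the map $\Exp$ is a homeomorphism from $\{\xi\in E\mid F^*(\xi)<\epsilon\}$ onto $\{\rho<\epsilon\}$. It is a diffeomorphism off the zero section.
\end{lemma}
\begin{proof}
The leaf $L$ is a closed submanifold. So for small $\epsilon$, each $y$ with $d(p,y)<\epsilon$ has the following two properties. It is the endpoint of exactly one geodesic of length $<\epsilon$, possibly constant, that leaves $L$ orthogonally. And $\rho$ is smooth at $y$ if $y\notin L$.

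By Lemma \ref{L:equi} and Corollary \ref{C:dist}, both properties are invariant under $\DD$. Also, every leaf in $\{\rho<\epsilon\}$ meets $\{d(p,\cdot)<\epsilon\}$. Hence $\Exp$ is bijective. Off $L$ its inverse is $y\mapsto G_{-1}(\rho\,d\rho_y)$, which is smooth and extends continuously to $L$.
\end{proof}

By Lemma \ref{L:hom}, the pull-back of $\fol$ has tangent spaces $C_\xi$ off the zero section. It therefore extends to a partition $\fol^E$ of $E$, which is invariant under rescalings and under the lifts $\hat\varphi$, $\varphi\in\DD$.

In the chart of Section \ref{S:setup}, write $V=T_0S$, so that $E|_{P_0}=D\times V^*$. There $\HH$ is the product of the zero section of $T^*D$ with the conormal cone of $\fol_S$. Hence $\fol^E=D\times\fol^*$, where $\fol^*$ is tangent to the spaces $C_\xi$ of $\fol_S$.

Let $H_0$ be the restriction of $H$ to $V^*=E_p$, let $\ell=dH_0$, and put $\fol_0=\ell(\fol^*)$. The next lemma is the slice theorem of \cite{AAJ}. We include a proof, since we make no assumption on closedness of leaves.

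\begin{lemma}\label{L:slice}
$\fol_0$ is a singular Finsler foliation of the Minkowski space $V$ with Hamiltonian $H_0$, and $\{0\}$ is a leaf.
\end{lemma}
\begin{proof}
In the coordinates of $T^*(D\times S)$, define $H_S(z,\eta)=H(0,z,0,\eta)$. The coordinate fields of $D$ are vertical, so $H=H_S$ on $\HH$ by Lemma \ref{L:adapted}(2). Hence $H_S$ is adapted, and $\fol_S$ is a singular Finsler foliation for $H_S$. By Lemma \ref{L:hom}, the exponential map $\exp:V\to S$ of $H_S$ at $0$ sends $\fol_0$ to $\fol_S$ near $0$. So $\fol_0$ is a singular foliation, and it is invariant under rescalings.

The maps $e_\lambda(x)=\exp(\lambda x)/\lambda$ send $\fol_0$ to $\lambda^{-1}\fol_S$, and $H_\lambda(x,\eta)=H_S(\lambda x,\eta)$ is adapted to the latter foliation. As $\lambda\to0$, the maps $e_\lambda$ converge to the identity, smoothly on compact subsets of $V\setminus0$. So $H_0=\lim H_\lambda\circ\hat e_\lambda$ is adapted to $\fol_0$ over $V\setminus0$.

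It remains to consider lines through the origin. For $t\ne0$, the covector $(t\,\ell(\xi),\xi)$ is the limit of the images of $(0,\xi)$ under the time $t$ flows of the $H_\lambda$. These images are conormal to $\lambda^{-1}\fol_S$, so the limit is conormal to $\fol_0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (3)]
The leaves of $\fol_0$ lie in level sets of the norm. If $\dim V=1$ they would all be points, and $L$ would not be isolated. So $\dim V\ge2$. We now define a positive definite form $h$ on $V^*$ and a homogeneous homeomorphism $R$ of $V^*$.

If all leaves of $\fol_0$ have codimension at least two, let $h$ be the form from the proof of Theorem B, and let $R$ be the identity.

Otherwise some leaf is open in a level set of the norm. By Corollary \ref{C:dist} it is closed, so it is the whole level set. By rescaling, the leaves of $\fol^*$ are then the level sets of $H_0$. In this case let $h$ be any positive definite form invariant under the compact group of linear isometries of $H_0$, and put $R(\xi)=(h(\xi)/H_0(\xi))^{1/2}\xi$.

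In both cases $R$ is a diffeomorphism off $0$, and $R^{-1}(\fol^*)$ is a singular Riemannian foliation of $(V^*,h)$. Moreover $h$ and $R$ are preserved by the linear isometries of $H_0$.

The lifts $\hat\varphi$, $\varphi\in\DD$, act on $E$ by linear isometries between the fibers, transitively on $L$. They therefore spread $h$ and $R$ to an invariant fiber metric and an invariant map on all of $E$. Both are constant in the trivialization $D\times V^*$ and in its translates under $\DD$.

In each of these trivializations $R^{-1}(\fol^E)$ is Riemannian for a product metric. The Hamiltonians of the product metrics agree on the conormal cone, because there they are given by the dual of $h$, applied to the restriction of a covector to the fiber. A partition of unity thus gives an adapted Riemannian Hamiltonian $Q_L$ for $R^{-1}(\fol^E)$.

For each isolated leaf $L$ choose a tube as in Lemma \ref{L:tube}, of radius at most $1$. By Lemma \ref{L:iso} it contains no other isolated leaf. By completeness and part (1), these tubes form a locally finite family. Let $N$ be the space $M$ with the smooth structure that is unchanged on $M'$ and makes $\Exp\circ R$ a diffeomorphism onto each tube. Then $\fol$ is a singular foliation of $N$.

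Let $0\le\chi_L\le1$ be a smooth function of $d(L,\cdot)$, equal to $1$ near $L$ and supported in the tube of $L$. It is basic on $N$. Let $Q$ be the Hamiltonian of the metric from part (2). Then
\[
\sum_L\chi_LQ_L+\Big(\prod_L(1-\chi_L)\Big)Q
\]
is smooth and positive definite on $T^*N$, and it is adapted by Lemma \ref{L:adapted}. So $\fol$ is a singular Riemannian foliation of $N$, and the identity $N\to M$ is the required homeomorphism.
\end{proof}

\begin{remark}\label{R:C1}
Suppose that all leaves of $\fol$ have codimension at least two. Then the same holds for $\fol_0$, which is therefore Euclidean by Theorem B. The map $\exp$ in Lemma \ref{L:slice} is a $C^1$ diffeomorphism near $0$. So $(u,x)\mapsto(u,\exp x)$ identifies $\fol$ near $p$ with a singular Riemannian foliation, by a $C^1$ diffeomorphism that is smooth off $L$.
\end{remark}

\end{document}
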